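\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}\def\bV{\mathbb{V}}
\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cL{\mathcal{L}}
\def\Ms{\mathcal{M}_{\mathrm{simp}}}\def\Mp{\mathcal{M}_{\mathrm{poly}}}
\def\Eff{\mathrm{Eff}}\def\Mov{\mathrm{Mov}}\def\Aut{\mathrm{Aut}}\def\vol{\mathrm{vol}}

\begin{document}
\title[Generic degree of two-parameter toric families]{On the generic degree of period mappings of two-parameter toric Calabi--Yau families}
\author{Claude}
\date{Autonomous unpublished manuscript}
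\maketitle

\noindent\textbf{Abstract.} We determine the generic degree of the period map for every two-parameter family of Calabi--Yau threefolds given by Batyrev's construction. The degree is $1$ or $2$, and the generic Torelli theorem always holds on the polynomial moduli space. We prove the same in higher dimension under two explicit restrictions. An example shows that the statement fails for three parameters.

\section{Introduction}

A family satisfies the generic Torelli theorem if its general member can be recovered from its polarized Hodge structure. For Calabi--Yau threefolds the period map is an immersion, so the issue is its generic degree. Voisin \cite{Voi99} settled the case of quintics. One-parameter mirror families were treated in \cite{Usu08,Shi09,HK21}. Non-isomorphic Calabi--Yau threefolds with the same Hodge structure do exist \cite{Sze00}.

Chen and Deng \cite{CD24} took the step to two parameters. They used the completion of \cite{DR23} to compute the degree for three families of toric hypersurfaces, $V_{(2,29)}$, $V_{(2,38)}$ and $V_{(2,86)}$. For each one they derive the boundary data from the Picard--Fuchs system and look for a boundary point whose type of limiting mixed Hodge structure occurs only once. Here we treat all two-parameter families together.

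Let $\Delta\subset\bR^n$ be a reflexive polytope, $n\ge4$. Let $\Xi$ be the set of its boundary lattice points that are not interior to a facet, and put $r=|\Xi|-n$. The polynomials
\[
f=c_0-\sum_{a\in\Xi}c_ax^a
\]
define Calabi--Yau hypersurfaces in the toric variety $\bP_\Delta$ \cite{Bat94}. The simplified moduli space $\Ms$ classifies them up to the torus action, and has dimension $r$. The polynomial moduli space $\Mp$ classifies anticanonical hypersurfaces up to $\Aut(\bP_\Delta)$. The map $\phi:\Ms\to\Mp$ is dominant and generically finite \cite{CK99}.

Let $\bV$ be the smallest rational subvariation of the middle cohomology that contains the holomorphic form. Give it the induced lattice $\bV_\bZ$ and polarization $Q$. We study the period map
\[
\Phi:\Ms\to\Gamma\backslash D,\qquad\Gamma=\Aut(V_\bZ,Q),
\]
where $V_\bZ$ is a fibre of $\bV_\bZ$. It factors through $\phi$. We use the full arithmetic group, which gives a stronger Torelli statement than the monodromy group used in \cite{CD24}.

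\begin{theorem}\label{main}
Let $n=4$ and $r=2$. Then $\deg\Phi=\deg\phi$. This number is $2$ in the following cases and $1$ in all others.
\begin{enumerate}
\item[(a)] A lattice automorphism of $\Delta$ acts non-trivially on $\Ms$.
\item[(b)] $a_1+a_2=a_3$ and $\alpha a_1+(\alpha+\kappa)a_2+\sum_Iq_ia_i=0$.
\item[(c)] $a_1+2a_2+3a_3=0$ and $\kappa a_1=\sum_Iq_ia_i$.
\end{enumerate}
In (b) and (c), $\Xi=\{a_1,a_2,a_3\}\sqcup\{a_i\}_{i\in I}$, the numbers $\alpha,q_i$ are positive integers, and $\kappa=\sum q_i$.
\end{theorem}

The Kreuzer--Skarke list contains $36$ families with $h^{2,1}=2$, and all have $r=2$ \cite{KS00,AGHJN}. For these families $\bV$ is the whole of $H^3$.

\begin{corollary}
The generic Torelli theorem holds for all $36$ families of Calabi--Yau toric hypersurfaces with $h^{2,1}=2$. That is, the period map of $H^3(\bZ)/\mathrm{torsion}$ is generically injective on $\Mp$.
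\end{corollary}

\begin{theorem}\label{higher}
Let $n\ge5$ and $r=2$. Suppose that $\Xi$ generates $\bZ^n$ and that $\Delta$ is not of Halphen type (Definition \ref{halphen}). Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

The number of parameters cannot be raised.

\begin{theorem}\label{three}
There is a reflexive $4$-polytope with $r=h^{2,1}=3$, $\deg\phi=1$ and $\deg\Phi\ge3$.
\end{theorem}

The three partners found in this example are birational. We leave open whether the Hodge structure determines a general member up to birational equivalence when $r\ge3$. We also leave open the cases excluded in Theorem \ref{higher}.

In place of a completion of the period map we use valuations on the function field of $\Ms$. The growth of the Hodge norm attaches a binary form to each monodromy cone. We compute these forms from $\Delta$, including on the non-toric cones. Integral cycles show that the local degree at the relevant toric cusps is one. A Minkowski-type inequality on a rational curve then settles all polytopes outside four special types, which we treat directly.

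The norm estimate is in the spirit of \cite{BJ17,AGIS20}, and the cycles are an instance of the tropical cycles of \cite{RS20}. The involution in (c) goes back to \cite{CFKM94}. For the modular geometry of the genus one fibrations behind Section \ref{secT}, see \cite{PS25}.

Section \ref{sec2} fixes the toric and Hodge-theoretic notation. Section \ref{sec3} proves the degree formula, and Section \ref{sec4} applies it to the special types. The theorems are proved in Section \ref{sec5}.

\section{Background materials}\label{sec2}

Until Section \ref{sec53} we assume that $r=2$, and that $n=4$ or $\Xi$ generates $\bZ^n$. We write $S=\Ms$. By the table in \cite[\S2]{BK06}, if $n=4$ then $\Xi$ generates $\bZ^4$ except for $V_{(2,29)}$ and $V_{(2,38)}$.

\subsection{Toric geometry}
Our references are \cite{CLS11,GKZ94}.

\subsubsection{Gale vectors}
Let $\Lambda\subset\bZ^\Xi$ be the lattice of linear relations among $\Xi$, and let $\Lambda_+$ be its non-negative part. The Gale vector $b_a\in\Lambda^\vee$ is the form $\ell\mapsto\ell_a$. Put $K=\sum b_a$ and $z^\ell=c^\ell/c_0^{K(\ell)}$. Then $S$ is open in $\operatorname{Spec}\bC[\Lambda]$.

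The $b_a$ span a strictly convex cone $\Eff$ with $K$ in its interior, and their rays cut it into \emph{chambers}. Order the $b_a$ by slope, with repetitions. Let $\Mov$ be the cone between the second and the last but one.

A subset of $\Xi$ is cut out by a face of $\Delta$ if and only if $K$ lies in the relative interior of the cone of the remaining Gale vectors. No point of $\Xi$ is interior to $\Delta$ or to a facet. Hence
\begin{equation}\label{side}
\parbox{0.8\textwidth}{if only one Gale vector lies strictly on one side of $K$, then at least two are parallel to $K$.}
\end{equation}
In particular $K\in\Mov$. The cone $\Mov$ is two-dimensional, since no two points of $\Xi$ are positively proportional.

\subsubsection{Circuits}
Put $b_0=-K$. A circuit (minimal affinely dependent subset) $J\subset\Xi\cup\{0\}$ is the complement of the set of all points whose Gale vectors lie on a given line. Let $\ell$ be its primitive relation. Let $\zeta_J$ be the multiple of $z^\ell$ that equals $1$ when $f|_J$ is singular.

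The secondary fan has rays $b_a$ and $b_0$. On its toric surface, the closure of the discriminant locus misses the fixed points. It meets a toric divisor only where the corresponding $\zeta_J$ equals $1$ \cite[Ch.~10]{GKZ94}.

\begin{lemma}\label{circuits}
A circuit with at most four points either consists of four boundary points or has one of the following relations:
\begin{enumerate}
\item[(A)] $a_1+a_2=0$;
\item[(E)] $a_1+a_2=2a_3$;
\item[(P)] $a_1+a_2=a_3$;
\item[(T)] $p_1a_1+p_2a_2+p_3a_3=0$, where $p$ is a permutation of $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$.
\end{enumerate}
Two circuits of these types can coexist only if $n=4$ and both have type (T).
\end{lemma}

\begin{proof}
A three-point circuit that avoids $0$ is the set of lattice points of an edge, which gives (E). One that contains $0$ gives (A). Now let $J=\{0,a_1,a_2,a_3\}$. A positive relation defines a triangle with one interior lattice point, which gives (T).

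Otherwise $p_3a_3=p_1a_1+p_2a_2$ with $p_j>0$, and $p_1+p_2>p_3$. The line of $J$ separates $b_3$ from $b_1,b_2,K$. By \eqref{side}, both $b_1$ and $b_2$ lie strictly beyond $K$. So $[a_1,a_3]$ and $[a_2,a_3]$ are edges of $\Delta$ without further lattice points, and the triangles $0a_ja_3$ are unimodular. This gives (P).

Each type puts at least $n-1$ of the $n+2$ vectors $b_a$, $a\in\Xi$, on one ray. The last claim follows.
\end{proof}

For these four types we write $b_i=q_i\epsilon$ for the points $i\in I=\Xi\setminus J$, with $\epsilon$ primitive, and put $\kappa=\sum q_i$. In type (P), label so that the relation not involving $a_3$ is $\alpha_1a_1+\alpha_2a_2+\sum q_ia_i=0$ with $0<\alpha_1\le\alpha_2$.

\subsubsection{The area function}
For $w=\sum w_ab_a\in\Eff$ let $P_w=\{u:\langle u,a\rangle\le w_a\text{ for all }a\}$. Let $\cA(w)$ be $(n-1)!$ times the sum over $a$ of the $(n-1)$-dimensional lattice volumes of its faces $\langle u,a\rangle=w_a$.

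A chamber in $\Mov$ defines a triangulation of $\partial\Delta$ with vertex set $\Xi$, and hence a toric variety. The cohomology ring of this variety is $\operatorname{Sym}\Lambda^\vee_\bR$ modulo the two products of the Gale vectors on either side of the chamber. On the chamber, $\cA(w)=K\cdot w^{n-1}$. Regard a basis $h,\epsilon$ of $\Lambda^\vee_\bR$ as homogeneous coordinates on $\bP(\Lambda_\bC)$. Then, up to a constant independent of the chamber,
\begin{equation}\label{residue}
\cA(w)=\sum\operatorname{Res}\frac{Kw^{n-1}}{\prod_{a\in\Xi}b_a}\,(\epsilon\,dh-h\,d\epsilon).
\end{equation}
The sum is over the zeros of the Gale vectors on one side of $w$.

\begin{lemma}\label{area}
On a chamber, $\cA$ is a multiple of a power of a linear form if and only if the chamber is not in $\Mov$. Moreover $\cA$ is $C^1$ on $\Mov$.
\end{lemma}

\begin{proof}
On a chamber outside $\Mov$ one inequality defining $P_w$ is redundant, so $\cA$ depends on one variable. On a chamber in $\Mov$, suppose $\cA$ is such a power. Then $K\cdot b=0$ in cohomology for some $b\neq0$. So one side of the chamber consists of two Gale vectors, one of them parallel to $K$. This contradicts \eqref{side}.

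An interior wall of $\Mov$ carries $m\le n-2$ Gale vectors. By \eqref{residue}, the polynomials on its two sides agree along it to order $n-m\ge2$.
\end{proof}

\subsection{Hodge theory}
Put $\Omega=c_0\operatorname{Res}\bigl(\frac{dx_1\cdots dx_n}{x_1\cdots x_nf}\bigr)$ and $\|\Omega\|^2=|Q(\Omega,\overline\Omega)|$. The form $\Omega$ spans $H^{n-1,0}$. The triple $(\bV,\bV_\bZ,Q)$ can be computed on any smooth compactification of $\{f=0\}$, because it is a birational invariant.

Consider a normal crossing point of a model of $S$, with coordinates $s_1,s_2$ and monodromy logarithms $N_1,N_2$. By the nilpotent orbit theorem \cite{Sch73,CKS86}, $\Omega$ is a monomial with rational exponents times
\[
\exp\Bigl(\sum\tfrac{\log s_j}{2\pi i}N_j\Bigr)(e+o(1)),
\]
where $e$ spans the limit of $F^{n-1}$. Put $L=-\log|t|$. Along an arc $s_j=t^{m_j}$, the norm $\|\Omega\|^2$ is asymptotic to a constant times a power of $|t|$ times a power of $L$.

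The coefficient of $L^{n-1}$ is a binary form $F(m)$, proportional to $Q(N_m^{n-1}e,\bar e)$, where $N_m=m_1N_1+m_2N_2$. We consider $F$ up to a positive factor. We have $F(m)\ne0$ exactly when $N_m^{n-1}\ne0$, and this operator then has rank one. If $F\not\equiv0$, then $-\log F$ is convex, because the Hodge line bundle is semipositive.

By a \emph{valuation} we mean a real valuation of $\bC(S)$ that is monomial at such a point. It is \emph{irrational} if its two weights are linearly independent over $\bQ$. We identify $w\in\Lambda^\vee_\bR$ with the toric valuation that gives $z^\ell$ the value $w(\ell)$.

\begin{definition}
An irrational valuation is \emph{large} if its form $F$ is not a multiple of a power of a linear form. The closure of the set of large valuations is denoted by $\cL$.
\end{definition}

\section{Generic degree of two-parameter toric families}\label{sec3}

\subsection{Growth of the Hodge norm}
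Take an arc $f_t$ in $S$, and define $w$ by $w(\ell)=\operatorname{ord}_tz^\ell$. Call the arc \emph{resonant} if $\zeta_J\to1$ for a circuit $J$ of type (A), (P) or (T). In that case write $w=\kappa\lambda\epsilon$ and $\mu=\operatorname{ord}_t(1-\zeta_J)$. Put $\vol(f)=\|\Omega\|^2/|c_0|^2$.

\begin{lemma}\label{norm}
\begin{enumerate}
\item If $w$ is interior to $\Eff$ and the arc is not resonant, then $\|\Omega\|^2\sim\cA(w)(4\pi L)^{n-1}/(n-1)!$.
\item If the arc is resonant of type (P) or (T) and $\lambda>0$, the same holds with $\cA(w)$ replaced by
\[
\cA(w)+c_J\bigl(\lambda^{n-1}-\max(\lambda-\mu,0)^{n-1}\bigr),\qquad c_J>0.
\]
In type (P), $c_J\lambda^{n-1}=(n-2)!\,\lambda\vol(\Pi)$, where $\Pi$ is the intersection of the facets of $P_w$ given by $a_1$ and $a_2$.
\item Let the arc be resonant of type (A), with $\lambda>0$. If $\mu<\lambda$, then $\|\Omega\|^2\sim c\,|1-\zeta_J|^{-1}(\lambda-\mu)^{n-1}L^{n-1}$ with $c$ independent of the arc. Otherwise $\|\Omega\|^2\asymp|t|^{-\lambda}$.
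\item Suppose $w\in\bR_{\le0}K$, or $w$ spans a boundary ray of $\Eff$ whose circuit has at least five points. Then the power of $L$ in $\|\Omega\|^2$ is less than $n-1$.
\item Suppose there is no circuit of type (A) or (E). Then on every arc, $\|\Omega\|$ and $|z^\ell|\,\|\Omega\|^{K(\ell)}$, for $\ell\in\Lambda_+$, are bounded by powers of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\bR^n$ let $M_u$ be the largest modulus of a coefficient of $f(e^ux)$, and put $g_u=f(e^ux)/M_u$. Fix a bump function of $\log|x|$ with integral one. Let $\omega(g)$ be the volume of $\{g=0\}$ for the residue form, weighted by this function. Then
\begin{equation}\label{int}
\vol(f)=\int_{\bR^n}M_u^{-2}\,\omega(g_u)\,du.
\end{equation}

\emph{The local volume.} The $g_u$ lie in a compact set. Suppose a limit $g$ is singular at a point $p$ of the torus. The numbers $y_a=g_ap^a$ form an affine relation, so their support is $\Xi\cup\{0\}$ or a circuit $J$. The logarithmic Hessian at $p$ is the non-degenerate diagonal form $\sum y_a\xi_a^2$ restricted to the affine functions on the support. Its rank is at least $n-1\ge3$ in the first case, and is $|J|-2$ in the second. By the Morse lemma with parameters, $\omega$ is bounded near $g$ unless $|J|\le4$.

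If $|J|\le4$, nearby equations have the local form $\xi_1\xi_2+\eta$ or $\xi_1^2+\eta$. Here $\eta$ is a function of the remaining variables. Let $m$ be the maximum of $|1-\zeta_J|$ and the moduli of the coefficients outside $J$. Up to $O(m)$, the function $\eta/m$ is a Laurent polynomial of size comparable to one. Its exponents lie in the image of $\Xi\cup\{0\}$ modulo the directions of $J$, which is a circuit of dimension at least two. So its zero set has at worst nodes, and $\log|\eta/m|$ and $|\eta/m|^{-1}$ have bounded integrals. A neighbourhood of the singular locus therefore contributes a multiple of $\log(1/m)$, up to $O(1)$, if $|J|=4$. It contributes a quantity comparable to $1/m$ if $|J|=3$.

(1) Normalize $c_0=1$. For circuits avoiding $0$ we have $m\ge1/M_u$. So the integrand of \eqref{int} is $O(1/M_u)$, and it vanishes deep inside $LP_w$. Near a general point of the facet given by $a$, the equation tends to the binomial $1-c_ax^a$. The formula follows by dominated convergence.

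(2), (3) The new contribution comes from $u$ at bounded distance from the affine subspace where the monomials of $J$ have size one. There the other monomials have sizes $|t|^{r_i}$, with $\sum q_ir_i=\kappa\lambda$. Only the simplex $r_i\ge0$ matters, and on it $m\asymp|t|^{\min(\mu,r_i)}$. The part of this simplex where all $r_i\ge s$ is a copy of it scaled by $1-s/\lambda$. Integrating $\log(1/m)$ gives (2), and integrating $1/m$ gives (3).

In type (P), the singular point is the node of $(1-X_1)(1-X_2)$, where $X_j=c_jx^{a_j}$. Near it the residue form is $d\xi_1/\xi_1$ in the nodal directions. It thus has the same normalization as on the facets, which gives $c_J$.

(4) In the second case normalize $c_0=1$. Then $\omega$ is bounded, and the convex piecewise linear function $\log M_u$ is minimal on a set of dimension at most $n-3$. So $1\lesssim\vol(f)\lesssim L^{n-3}$.

In the first case we may assume that $c_0$ is bounded and the other $c_a$ have non-zero limits. Then $M_u$ grows exponentially and $\log(1/m)=O(1+|u|)$. In type (A), $m$ is bounded below. So $\vol(f)\asymp1$, except possibly in type (E).

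In type (E) we must add the integral of $1/(M_u^2m)$ over a polyhedral part of a hyperplane. There $\log(M_u^2m)$ is, up to $O(1)$, a maximum of affine functions. Their slopes are $2a_3$, $a_3$ and $a_3+a_i$ modulo $a_1-a_2$. None of these is zero. So the minimum is attained on a set of dimension at most $n-2$, and the power of $L$ is at most $n-2$.

(5) Here $\omega(g_u)=O(L+|u|)$, so $\vol(f)=O(L^{n+1}/\min_uM_u^2)$. Also $|c_0|\le M_u$ and $|c^\ell|\le M_u^{K(\ell)}$ for all $u$.
\end{proof}

\begin{prop}\label{large}
The set $\cL$ is the union of $\Mov$ and one cone $C_J$ for each circuit $J$ of type (P) or (T). The cone $C_J$ consists of the valuations with $0\le\mu\le\lambda$ that are monomial in $1-\zeta_J$ and a toric coordinate. It meets $\Mov$ along the ray of $\epsilon$.

On $\Mov$ we have $F=\cA$. On $C_J$ we have
\[
F=\lambda^{n-1}-\rho_J(\lambda-\mu)^{n-1},
\]
where $\rho_J=1$ in type (T), and $\rho_J=\dfrac{\alpha_1\alpha_2}{(\alpha_1+\kappa)(\alpha_2+\kappa)}$ in type (P).
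\end{prop}

\begin{proof}
Consider the centre of an irrational valuation on the toric surface of the secondary fan. If it is the fixed point of a chamber, use Lemmas \ref{norm}(1) and \ref{area}.

At any other point off the discriminant, the monodromy logarithms span at most a line, so the valuation is not large. Here we use that a general $f$ with $c_0=0$ is non-degenerate, so that the monodromy around $c_0=0$ is finite.

Points on the discriminant are covered by Lemma \ref{norm}(1)--(4). Only (2) gives a large valuation, and only when $\mu<\lambda$ and $\lambda,\mu$ are independent over $\bQ$.

It remains to find $\rho_J$. In type (T), $\cA(\epsilon)=0$. In type (P), $P_w$ is a simplex whose facet volumes are proportional to $\alpha_1,\alpha_2,q_i$. The facet of $a_1$ is a cone over $\Pi$ of height $\kappa\lambda/\alpha_2$. Hence $\cA(w)=c_J\lambda^{n-1}\kappa(\alpha_1+\alpha_2+\kappa)/(\alpha_1\alpha_2)$.
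\end{proof}

\subsection{Integral cycles}
We first note that the flat transports of $\Omega$ span $\bV_\bC$. Indeed, for $w$ interior to $\Mov$ their span contains the image of $N_w^{n-1}$, which is a rational line. By semisimplicity, the monodromy orbit of this line spans an irreducible summand of multiplicity one. This summand is a rational subvariation on which $N_w^{n-1}\ne0$, so it contains $\Omega$.

Fix a chamber $\cC\subset\Mov$ that contains $K$, and work near its fixed point. Let $T_w$ be the monodromy attached to $w\in\Lambda^\vee$.

\begin{lemma}\label{cycles}
There are integral cycles $\gamma_0$ and $\gamma_\ell$, for $\ell\in\Lambda$, and a class $\delta\in V_\bZ$ such that
\[
T_w\gamma_0=\gamma_0,\qquad T_w\gamma_\ell=\gamma_\ell+w(\ell)\gamma_0,\qquad\gamma_0(\delta)=1.
\]
The period of $\Omega$ over $\gamma_0$ tends to $(2\pi i)^{n-1}$.
\end{lemma}

\begin{proof}
If at least three Gale vectors lie strictly on one side of $K$, let $b_a$ be one of them. Otherwise let $b_a$ be parallel to $K$. In both cases $b_a$ lies on a side of $\cC$ with at least three vectors. So every segment $[a,b]$ with $b\in\Xi\setminus\{a\}$ is an edge of the triangulation.

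Each such segment lies in a face of $\Delta$ of codimension at least two. Indeed, it is an edge of $\Delta$ unless $b_b$ is alone strictly on its side of $K$. In that case at least two Gale vectors other than $b_a$ are parallel to $K$, by \eqref{side} or by counting.

It follows that $a,b$ are part of a basis of $\bZ^n$. By reflexivity, the dual face contains lattice points $m,m'$ with primitive difference. These satisfy $m,m'\le1$ on $\Delta$, with equality at $a$ and $b$.

Put $c_0=1$ and $X_b=c_bx^b$. The part $U$ of the hypersurface where all $X_b$ with $b\ne a$ are small retracts onto a compact torus $\gamma_0$ close to $\{X_a=1\}$. Its period has the stated limit, and $H_{n-2}(U,\bZ)\cong\bZ^n/\bZ a$. Near the ridge between the facets $a$ and $b$, let $\tau_b\subset U$ be a torus on which $X_b$ is a small positive constant. It represents $b$. So $\sum_{b\ne a}\ell_b\tau_b$ bounds in $U$.

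Near this ridge the hypersurface converges to $\{X_a+X_b=1\}$. The convergence extends over the toric divisors at infinity in the directions $m$ and $m'$, because every $X_c/X_a$ is regular there. Once these divisors are added, the loops $m$ and $m'$ bound, and hence so does the circle $m-m'$ in $\tau_b$. Translating by a complementary subtorus gives a compact chain with boundary $\tau_b$. This chain deforms to the nearby hypersurfaces.

Gluing these chains to the chain in $U$ gives $\gamma_\ell$. When $c_b$ turns once, $\tau_b$ sweeps out $\gamma_0$, while the caps return to themselves. The $b_b$ with $b\ne a$ generate $\Lambda^\vee$. So the monodromy formula holds, after a choice of sign.

For positive coefficients, let $\delta$ be the sphere $\{f=0\}\cap\bR^n_{>0}$. It meets $\gamma_0$ transversally in one point. We check that its class lies in $\bV$.

Suppose $\Xi$ generates $\bZ^n$. Lowering $c_0$ shrinks $\delta$ to a node, which for general coefficients is the only singular point of the affine hypersurface. Since $\int_\delta\Omega\ne0$, the Picard--Lefschetz formula gives $\delta\in\bV$.

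Suppose $n=4$. The image of $H^3_c(\{f=0\})$ in the cohomology of a compactification has Hodge numbers $(1,2,2,1)$ \cite{DK86,Bat94}. It contains $\delta$ and $\bV$. As the cubic form $F$ is not a cube, $\bV$ has rank at least six. So this image equals $\bV$.
\end{proof}

By Lemma \ref{norm}(1), $\Omega$ has an expansion
\[
\Omega=\exp(N_{\log z/2\pi i})\sum_\beta z^\beta\,\Omega_\beta,\qquad\Omega_0=e,
\]
where $\beta$ runs over rational points of the dual cone of $\cC$. The terms with $\beta\in\Lambda$ make up the component of $\Omega$ in the part $V^u$ of $V_\bC$ with unipotent local monodromy. For these terms $K(\beta)\ge0$. Put $D_a=N_{b_a}/2\pi i$ and $D=\sum D_a$. The GKZ equation attached to $\beta$ gives
\[
\prod_{\beta_a>0}\prod_{j=1}^{\beta_a}(D_a+j)\,\Omega_\beta=\prod_{j=1}^{K(\beta)}(D+j)\prod_{\beta_a<0}\prod_{j=0}^{-\beta_a-1}(D_a-j)\,e.
\]
The operator on the left is invertible. So $V^u$ is generated by $e$ under the operators $N_w$. The period over $\gamma_0$ is $(2\pi i)^{n-1}\varpi$, where
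\[
\varpi=\sum_{\ell\in\Lambda_+}\frac{K(\ell)!}{\prod\ell_a!}\,z^\ell.
\]

Since $V^u$ is cyclic, its dual has only one invariant line. Hence
\begin{equation}\label{gamma}
\gamma_0\text{ spans the image of }N_w^{n-1}\text{ in }V^\vee\quad\text{for }w\in\Mov\text{ with }\cA(w)>0.
\end{equation}
This is immediate for $w\in\cC$. It extends across the walls of $\Mov$, because the image is constant on each closed chamber where it is non-zero, and $\varpi$ converges along them. Comparison with Lemma \ref{norm}(1) gives
\begin{equation}\label{cubic}
|Q(N_w^{n-1}\delta,\delta)|=\cA(w)\qquad(w\in\cC).
\end{equation}
Finally, we have
\begin{equation}\label{flat}
\gamma_\ell(\Omega)/\gamma_0(\Omega)=\tfrac1{2\pi i}\log z^\ell+\text{a function holomorphic at the fixed point}.
\end{equation}
In particular $\Phi$ is generically finite.

\subsection{A formula for the degree}
By \cite{BBT23}, $\Phi$ factors through a dominant morphism to an algebraic surface $\wp$. Call two valuations \emph{equivalent} if they agree on $\bC(\wp)$. Equivalence classes are finite, and proportional equivalent valuations are equal.

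The dominant components of $S\times_\wp S$ are covered by finitely many smooth projective surfaces $Z$ with the following structure. There are two projections, written $z$ and $z'$, and an isomorphism $\iota$ of the two pulled back polarized integral variations. Thus $\Omega(z')=\chi\,\iota\Omega(z)$ for a rational function $\chi$ on $Z$. Two valuations are equivalent exactly when they are the two restrictions of one valuation of some $Z$.

\begin{lemma}\label{lift}
The set $\cL$ is closed under equivalence. The relation on $\cL$ is the union of the graphs of finitely many linear isomorphisms $\psi$ between two-dimensional subcones, each preserving $F$ up to a positive factor. If $v\sim v'$, every germ of a cone of $\cL$ at $v$ is carried by some $\psi$ to a germ at $v'$. Thus a segment starting at $v$ lifts to a pointwise equivalent path starting at $v'$.

Suppose the rays of $\cL$ form a segment, and one end is equivalent to no other ray. Then the relation on $\cL$ is trivial.
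\end{lemma}

\begin{proof}
Choose a model of $S$ on which $\cL$ is a union of cones of crossing points. Choose each $Z$ so that the two preimages of the boundary together have normal crossings. An extension to $Z$ of an irrational valuation in $\cL$ is monomial at a crossing point. On the cone of that point both projections are linear, and $\iota$ identifies the nilpotent orbits. This gives the maps $\psi$.

If $v$ is divisorial, the divisor of $Z$ over $(v,v')$ maps onto the divisor of $v$. So it contains a point over the crossing point of any given germ at $v$. This proves the claim about germs.

For the last claim, identify the rays with $[0,1]$, the given end being $0$. Suppose $x<y$ are equivalent, with $x$ minimal in its class. Then $x>0$. Lift the segment from $x$ to $0$, starting at $y$. The lift ends at $0$, so it passes through $x$. Then $x$ is equivalent to a smaller point, a contradiction.
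\end{proof}

\begin{prop}\label{degree}
Let $v$ be irrational. Suppose every valuation equivalent to $v$ lies in a chamber of $\Mov$ containing $K$, possibly after a birational automorphism of $S$ that preserves $\Phi$. Then $\deg\Phi$ is the number of valuations equivalent to $v$.
\end{prop}

\begin{proof}
Extend $v$ to an algebraic closure of $\bC(S)$. The geometric generic fibre of $\Phi$ has $\deg\Phi$ points. Each defines a valuation equivalent to $v$, and every equivalent valuation arises in this way. We show that two points with the same valuation coincide.

Two such points give a crossing point of some $Z$ at which $\psi$ is the identity. We may assume that its cone lies in a chamber $\cC$ as above. Near this point $\log z'=\log z+2\pi i\theta+o(1)$ for some $\theta\in\Lambda^\vee_\bC$. The isometry $\iota$ commutes with the $N_w$, and $\iota e$ is proportional to $\exp(N_\theta)e$. So $\iota=c\exp(N_\theta)$ on $V^u$, for a constant $c$. It also preserves the orthogonal complement of $V^u$, on which $\gamma_0$ and $\gamma_\ell$ vanish.

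The numbers $\gamma_0(\iota^{\pm1}\delta)=c^{\pm1}$ are integers, so $c=\pm1$. Next, $\gamma_\ell(\iota\delta)=\pm(\gamma_\ell(\delta)+\theta(\ell))$ is an integer, so $\theta\in\Lambda^\vee$. Changing the branch of $\log z'$, we may take $\theta=0$. The functions \eqref{flat} then agree at $z$ and $z'$. Hence $z'=z$.
\end{proof}

\section{Examples: the four special types}\label{sec4}

Suppose that on a cone $F=l^{n-1}-l'^{\,n-1}$, with independent linear forms $l\ge l'\ge0$. This decomposition is unique because $n-1\ge3$. So the function $\rho=(l'/l)^{n-1}$ is preserved by the maps $\psi$. It is strictly monotone on the rays of the cone.

\subsection{Two involutions}

\begin{lemma}\label{inv}
In cases (b) and (c) of Theorem \ref{main}, for any $n\ge4$, there is a non-trivial birational involution $\sigma$ of $S$ with $\phi\circ\sigma=\phi$.
\end{lemma}

\begin{proof}
In (b), the points $a_1$ and $a_i$ span a facet $\{m=-1\}$. We have $m(a_2)=1$ and $m(a_3)=0$, and $-a_2$ is interior to this facet. With $\xi=x^{a_2}$ and $y=x^{a_3}$,
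\[
\xi f=-c_2\xi^2+(c_0-c_3y)\xi-c_1y-G,
\]
where the exponents of $y$ and $G$ lie in $\ker m$. The root automorphism $\xi\mapsto\xi+c_0/c_2$ replaces $(c_0,c_1)$ by $(-c_0,\,c_1+c_0c_3/c_2)$.

In (c), normalize $c_2=c_3=1$, and put $\xi=x^{a_2+a_3}$ and $\eta=x^{a_2+2a_3}$. Then
\[
-x^{-a_1}f=\eta^2-c_0\xi\eta+\xi^3+c_1+G,
\]
with $G$ independent of $\xi$ and $\eta$. Shears of $\eta$ by multiples of $\xi$, and translations of $\xi$, are root automorphisms. Complete the square, translate $\xi$ by $c_0^2/6$, and shear again. This replaces $(c_0,c_1)$ by $(ic_0,\,c_1-c_0^6/432)$.

In both cases the resulting map is an involution of $S$ that sends $\zeta_J$ to $1-\zeta_J$.
\end{proof}

\subsection{Types (A), (E) and (P)}

\begin{prop}\label{AEP}
If $\Delta$ has a circuit of type (A), (E) or (P), then $\deg\Phi=1$, except in case (b), where $\deg\Phi=2$.
\end{prop}

\begin{proof}
Label so that $b_1$ is extremal in $\Eff$. Then $\Mov$ is the single chamber spanned by $b_2$ and $\epsilon$, and $b_1b_2=0$ in cohomology. Let $l_j$ be a linear form vanishing on $b_j$. If $b_1\ne b_2$, then $\cA$ is a combination of $l_1^{n-1}$ and $l_2^{n-1}$. If $b_1=b_2$, then $\cA$ is $l_2^{n-2}$ times a linear form. By Lemma \ref{area}, its Hessian determinant is a non-zero multiple of $(l_1l_2)^{n-3}$. So $b_2$ spans the only ray of $\Mov$ where the Hessian degenerates.

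In types (A) and (E) we have $\cL=\Mov$. Lemma \ref{lift} and Proposition \ref{degree} give $\deg\Phi=1$.

In type (P), the rays of $\cL=\Mov\cup C_J$ form a segment, and the Hessian degenerates exactly at its two ends. If the ends are inequivalent, then again $\deg\Phi=1$.

Suppose they are equivalent. Then $\cA$ has no multiple root, so $\alpha_1<\alpha_2$. Put $h=b_2$. Then
\[
b_1=h-(\alpha_2-\alpha_1)\epsilon,\qquad b_3=-h+\alpha_2\epsilon,\qquad K=h+(\alpha_1+\kappa)\epsilon.
\]
For $w=w_1h+w_2\epsilon$, formula \eqref{residue} shows that $\cA$ is proportional to
\[
\frac{\alpha_2+\kappa}{\alpha_1}\bigl(w_2+(\alpha_2-\alpha_1)w_1\bigr)^{n-1}-\frac{\alpha_1+\kappa}{\alpha_2}\,w_2^{n-1}.
\]
On both cones $\rho$ increases from $0$ at the end to a maximum at $\epsilon$. The two maxima are
\[
\frac{\alpha_1(\alpha_1+\kappa)}{\alpha_2(\alpha_2+\kappa)}\qquad\text{and}\qquad\frac{\alpha_1\alpha_2}{(\alpha_1+\kappa)(\alpha_2+\kappa)}.
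\]
Suppose they differ. Lifting the cone with the smaller maximum makes $\epsilon$ equivalent to an interior point of the other cone. But $\rho$ takes one value at that point, and two values on the two germs at $\epsilon$. This contradicts Lemma \ref{lift}. So the maxima agree, that is, $\alpha_2=\alpha_1+\kappa$. This is case (b).

In case (b), the invariant $\rho$ shows that an equivalence class meets each of the two cones at most once. Lemma \ref{inv} and Proposition \ref{degree} give $\deg\Phi=2$.
\end{proof}

\subsection{Type (T)}\label{secT}
Put $P=p_1+p_2+p_3$. Put $\nu=3,2,1$ for $P=3,4,6$ respectively, so that $\nu=2-2\cos(2\pi/P)$. With $h=K/P$, write
\[
b_j=p_j(h-\tau_j\epsilon),\qquad\tau_1\ge\tau_2\ge\tau_3.
\]
Then $\kappa=\sum p_j\tau_j$. By \eqref{side}, either $\tau_2>0$ or $\tau_2=\tau_3=0$.

\begin{definition}\label{halphen}
The polytope $\Delta$ is of \emph{Halphen type} if it has a circuit of type (T) with $\nu>1$, $\tau_3=0$ and $\kappa=\nu(\tau_1-\tau_2)$.
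\end{definition}

\begin{prop}\label{T}
Let $J$ be a circuit of type (T), and suppose that $K$ is equivalent to a valuation in $C_J$. Then either we are in case (c), or $n\ge5$ and $\Delta$ is of Halphen type. In case (c), $\deg\Phi=2$.
\end{prop}

\begin{proof}
The cones $\Mov$ and $C_J$ meet only along $\epsilon$, where $F=0$. By Lemma \ref{lift}, every germ in either cone is therefore matched with a germ in the other. On $C_J$, the function $\rho$ decreases from $1$ to $0$.

For $w=w_1h+w_2\epsilon$ put $l_j=w_2+\tau_jw_1$. Up to a constant, $\cA(w)$ is a sum of residues of
\[
\frac{h\,(w_1h+w_2)^{n-1}\,dh}{(h-\tau_1)(h-\tau_2)(h-\tau_3)}.
\]
On the chamber next to $\epsilon$ we sum over all the $\tau_j$; call the result $F_1$. If $\tau_3<\tau_2$ there is a second chamber, between $b_3$ and $b_2$. There we omit $\tau_3$ and obtain $F_2$.

\emph{Step 1: $\tau_3=0$ and $\tau_1>\tau_2$.} The forms $F_1$ and $F_2$ must be differences of two $(n-1)$-st powers. So they have simple roots, of which at most two are real. If all $\tau_j$ are equal, then all roots of $F_1$ are real, which is impossible.

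Let $\tau_3=\tau_2<\tau_1$. Then
\[
F_1=Al_1^{n-1}+Bl_2^{n-1}+C\tau_2w_1l_2^{n-2},\qquad AC\ne0.
\]
The end $b_2$ has only one germ, and $F(b_2)>0$. So it is matched with the end $\rho=0$ of $C_J$. Hence $F_1=l^{n-1}-cl_2^{n-1}$. Reducing modulo $l_2^2$ gives $l^{n-1}=Al_1^{n-1}$, and then $\tau_2=0$.

Let $\tau_3<\tau_2$. Then $\tau_1>\tau_2$, since $F_2$ has simple roots. The Hessian of $F_2$ is non-degenerate at $b_3$. The difference $F_1-F_2$ is a non-zero constant times $\tau_3l_3^{n-1}$, so the two forms have the same $2$-jet at $b_3$. Thus $b_3$ is matched with an interior point of $C_J$. As $\rho$ is monotone there, the two germs at that point are matched with different germs at $b_3$.

Composing the two matchings gives an orientation-preserving linear map that fixes $b_3$ and carries $F_1$ to $F_2$. It preserves the common Hessian form at $b_3$, for which $b_3$ is not isotropic. So it is the identity. Hence $F_1=F_2$ and $\tau_3=0$.

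\emph{Step 2: the widths of the two cusps.} Now $\cA$ is proportional to $l_1^{n-1}-l_2^{n-1}$ on all of $\Mov$. The matching with $C_J$ fixes $\epsilon$, so it is given by
\begin{equation}\label{match}
\kappa\lambda=l_1,\qquad\kappa\mu=(\tau_1-\tau_2)w_1.
\end{equation}
Along the toric divisor of $\epsilon$, consider the local system $G=\operatorname{Im}N_\epsilon^{n-2}\subset\bV^\vee$. It has rank at most two, because $N_\epsilon^{n-1}=0$ and $h^{n-1,0}=1$. It contains $\gamma_0$ by \eqref{gamma}. The restriction of $\varpi$ to this divisor is ${}_2F_1(\frac1P,1-\frac1P;1;\zeta_J)$. So $G$ is the local system of this Gauss equation.

Its monodromies around $\zeta_J=0$ and $\zeta_J=1$ are transvections. Let $e_0$ and $e_1$ be the divisibilities of their logarithms on the integral lattice of $G$. Their product has trace $2-\nu$, and $\nu$ is squarefree. Hence $e_0e_1=\nu$.

The integral isometry $\iota$ conjugates $w_1$ times the first logarithm into $\mu$ times the second. So \eqref{match} gives
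\[
\frac{e_0}{e_1}=\frac{\tau_1-\tau_2}{p_1\tau_1+p_2\tau_2}\le1.
\]
Therefore $e_0=1$ and $\kappa=\nu(\tau_1-\tau_2)$. If $\nu=1$, this forces $p_1=1$ and $\tau_2=0$, which is case (c). If $\nu>1$, then $\Delta$ is of Halphen type.

In case (c), $\rho$ shows that an equivalence class meets each cone at most once. Lemma \ref{inv} and Proposition \ref{degree} give $\deg\Phi=2$.

\emph{Step 3: Halphen type with $n=4$.} Take three Gale vectors, some lying strictly on each side of $K$. They are complementary to an empty triangular $2$-face, whose vertices are part of a basis of $\bZ^4$. So these three vectors generate $\Lambda^\vee$.

The triples $(b_1,b_i,b_{i'})$ show that $p_1=1$ and that the three $q_i$ are pairwise coprime. Then $\tau_2>0$, since otherwise $\nu=p_1$. Likewise $p_2=1$. Put $d=\tau_1-\tau_2\in\bZ$. The triples $(b_1,b_2,b_i)$ give $\gcd(d,q_i)=1$.

The facet complementary to $b_2,b_i$ is at lattice distance one. So $K\in\bZ b_2+\bZ b_i$, and $q_i$ divides $P\tau_2=\nu d$. Thus $q_i\mid\nu$. Since $\sum q_i=\nu d$, the only solution is $\nu=3$, $d=1$, $q=(1,1,1)$. The Gale vectors are then
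\[
h-2\epsilon,\quad h-\epsilon,\quad h,\quad\epsilon,\quad\epsilon,\quad\epsilon.
\]
This polytope has $h^{2,1}=2$, so $V_\bZ=H^3(\bZ)/\mathrm{torsion}$ is unimodular. Hence the middle graded piece of the weight filtration of $N_\epsilon$ is a unimodular lattice of rank two. Rationally, $N_\epsilon$ identifies its local system with $G$. So Step 2 applies to this lattice as well and gives $e_0=1$.

It follows that $|Q(y,N_hy)|$ is a rational square for every rational vector $y$ in this piece. But for $y=N_\epsilon\delta$, formula \eqref{cubic} gives the value $K\cdot h\cdot\epsilon^2=3$. This is a contradiction.
\end{proof}

\begin{remark}
The family $V_{(2,38)}$ has type (T), with $p=(1,1,1)$ and $\tau=(3,0,0)$. Its cone $C_J$ is a second maximally unipotent cone, with the same cubic form as $\Mov$. The list in \cite{CD24} does not record this. The two cones are told apart in Step 2, by the integral structure.
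\end{remark}

\section{Computing the generic degree}\label{sec5}

\subsection{The general case}

\begin{prop}\label{general}
Suppose that there is no circuit of type (A), (E) or (P), and that every valuation equivalent to $K$ lies in $\Mov$. Then $\deg\Phi\le2$. If equality holds, the covering involution is induced by a permutation of $\Xi$ that preserves $\Lambda$.
\end{prop}

\begin{proof}
\emph{Step 1: $K$ is equivalent only to itself.} On each chamber of $\Mov$, the homogeneous function $\cA$ is log-concave, so $\cA^{1/(n-1)}$ is concave. By Lemma \ref{area} it is non-linear on each chamber and $C^1$ across the interior walls. Hence it is strictly concave transversally to the rays.

Let $\ell\in\Lambda$ be a positive multiple of the differential of $\cA$ at $K$. Each $\ell_a$ is a positive multiple of $K^{n-1}\cdot b_a\ge0$, so $\ell\in\Lambda_+$. For $0\ne w\in\Mov$ we obtain
\begin{equation}\label{mink}
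\bigl(\cA(w)/\cA(K)\bigr)^{1/(n-1)}\le w(\ell)/K(\ell),
\end{equation}
with equality only if $w$ is proportional to $K$.

Fix general values of the $c_a$, $a\in\Xi$, and let $c_0$ run over $\bP^1$. Let $C$ be a normalized complete component of the preimage of this line in some $Z$. At a point $y\in C$ over $c_0=\infty$, the order of $z$ is $kK$ for some $k>0$. The order of $z'$ is a valuation $w_y$ equivalent to $kK$. Up to scale, every valuation equivalent to $K$ arises in this way.

By hypothesis $w_y\in\Mov$. By \eqref{gamma} and Lemma \ref{cycles}, $\iota$ takes $\gamma_0$ to $\pm\gamma_0$. Since $\varpi\to1$ on both sides, $\chi(y)=\pm1$. Lemma \ref{norm}(1) now gives $\cA(w_y)=\cA(kK)$. So $w_y(\ell)\ge kK(\ell)$, by \eqref{mink}.

Consider the rational function $R=\chi^{K(\ell)}z'^{\,\ell}/z^\ell$ on $C$. Its order at $y$ is $w_y(\ell)-kK(\ell)\ge0$. At the other points we use
\[
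|R|=\frac{|z'^{\,\ell}|\,\|\Omega(z')\|^{K(\ell)}}{|c^\ell|\,\vol(f)^{K(\ell)/2}}.
\]
The numerator grows at most logarithmically, by Lemma \ref{norm}(5). The denominator is locally bounded below, by Fatou's lemma. So $R$ has no poles and is constant. Equality therefore holds in \eqref{mink}, and $w_y=kK$.

\emph{Step 2: the degree is at most two.} Let $v$ be irrational and close to $K$. By Step 1 and Lemma \ref{lift}, every valuation equivalent to $v$ is $\psi(v)$ for some $\psi$ fixing $K$. If such a $\psi$ preserves a germ at $K$, it is the identity. Otherwise the iterates of $\psi$ or $\psi^{-1}$ would give an infinite equivalence class. There are at most two germs at $K$. So Proposition \ref{degree} gives $\deg\Phi\le2$.

\emph{Step 3: the involution.} Let $\deg\Phi=2$. The covering involution $\sigma$ fixes the valuation $K$ and exchanges the two germs at $K$. The branches of $\chi$ differ by constant factors, and they equal $\pm1$ over the divisor of $K$. So $\chi^2\in\bC(S)$.

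View $c_0^2\chi^2$ as a torus-invariant rational function of the coefficients, homogeneous of degree two. We have $|c_0^2\chi^2|\vol(f)=\|\Omega(\sigma z)\|^2$. As in Step 1, this function has no pole along any divisor of the coefficient space. So it is a polynomial. There is no circuit of type (A), so it is a multiple of $c_0^2$. Thus $\chi=\pm1$.

The same argument shows that $c_0^{K(\ell)}\sigma^*z^\ell$ is a polynomial for every $\ell\in\Lambda_+$. So $\sigma^*z^\ell$ lies in $\bC[\Lambda_+]$ and has degree at most $K(\ell)$, for the grading given by $K$. It also has order $K(\ell)$, so it is homogeneous.

Hence $\sigma$ is a graded automorphism of $\bC[\Lambda_+]$ that exchanges the two toric points of $\operatorname{Proj}\bC[\Lambda_+]$. It therefore preserves the torus. So $\sigma^*z^\ell=\theta(\ell)z^{\ell'}$, for a character $\theta$ and a linear involution $\ell\mapsto\ell'$ preserving $\Lambda_+$ and $K$.

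We have $\sigma^*\varpi=\varpi$. Comparing coefficients gives
\[
\prod_a(k\ell_a)!=\theta(\ell)^k\prod_a(k\ell'_a)!\qquad(\ell\in\Lambda_+,\ k\ge0).
\]
The quotient of the left side for $k+1$ by that for $k$ is a polynomial in $k$. Its roots are the numbers $-j/\ell_a$ with $1\le j\le\ell_a$, and these determine the multiset of the $\ell_a$. So the $\ell'_a$ are a permutation of the $\ell_a$, and $\theta=1$. One permutation serves for a Zariski dense set of $\ell$, hence for all $\ell$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{higher}}
Since $\Phi$ factors through $\phi$, the degree of $\phi$ divides that of $\Phi$. Types (A), (E), (P) and case (c) are settled by Propositions \ref{AEP} and \ref{T} together with Lemma \ref{inv}.

In all remaining cases, Propositions \ref{large} and \ref{T} show that Proposition \ref{general} applies. So $\deg\Phi=1$, unless a permutation of $\Xi$ preserves $\Lambda$ and acts non-trivially on it. Such a permutation is an automorphism of the lattice generated by $\Xi$. If this lattice is $\bZ^n$, we are in case (a), and $\deg\phi=\deg\Phi=2$.

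Two polytopes remain. For $V_{(2,29)}$, the exchange of the two triangles preserves $\bZ^4$ \cite{BK06,CD24}, so we are again in case (a). For $V_{(2,38)}$, the Gale vectors lie on three rays with multiplicities $3$, $2$ and $1$, so there is no such permutation. \qed

\subsection{Proof of Theorem \ref{three}}\label{sec53}
Let $e_1,\dots,e_4$ be the standard basis, and put $a=-e_1-e_2-e_3$. Let $\Delta$ be the convex hull of
\[
e_1,\quad e_1+e_4,\quad e_2,\quad e_3,\quad a+e_4,\quad a-e_4.
\]
It projects along $e_4$ onto the reflexive simplex of $\bP^3$. Four of its facets lie over the facets of that simplex. The other two are given by $\langle(-1,1,1,2),\cdot\rangle=1$ and $\langle(1,1,1,-4),\cdot\rangle=1$. So $\Delta$ is reflexive.

Its fibre over the origin is $[-\frac14,\frac12]$. Its lattice points are the origin, the six vertices, and the midpoint $a$ of an edge. By Batyrev's formula, $r=h^{2,1}=3$.

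No facet has an interior lattice point. So $\Aut(\bP_\Delta)$ is generated by the torus and the lattice automorphisms of $\Delta$ \cite{CK99}. Such an automorphism preserves the only edge of length two, and hence the line $\bR e_4$. It fixes $e_4$, since $[-\frac14,\frac12]$ is not symmetric. So it can only exchange $e_2$ and $e_3$, which acts trivially on $\Ms$. Thus $\deg\phi=1$.

A member of the family has the equation
\[
c_0=x_1\,l(x_4)+c_2x_2+c_3x_3+\frac{q(x_4)}{x_1x_2x_3x_4},
\]
where $l$ is linear and $q$ is quadratic. After the substitution $x_1\mapsto x_1/l(x_4)$, which is a mutation in the sense of \cite{ACGK12}, it depends only on $c_0,c_2,c_3$ and the cubic $lq$.

Up to scalars, a general cubic has three factorizations $lq$. They give three distinct points of $\Ms$, because no rescaling of $x_4$ permutes the roots of a general cubic. The three threefolds are birational, so they have the same image under $\Phi$. Hence $\deg\Phi\ge3$. \qed

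\end{document}
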